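\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CW}{\mathcal W}
\newcommand{\bB}{\mathbf B}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\oGr}{\overline{\mathrm{Gr}}{}}
\newcommand{\oW}{\overline{\mathcal W}{}}
\newcommand{\oR}{\overline{R}{}}
\newcommand{\oT}{\overline{T}{}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\wt}{\operatorname{wt}}
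\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\begin{document}

\title[Crystals via generalized slices: a direct proof]
{Integrable crystals via generalized slices:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krylov proved that the top-dimensional components of the repellents in generalized affine Grassmannian slices form a closed family of highest weight crystals, and that multiplication of slices induces the retractions $\bB^G(\la_1)\otimes\bB^G(\la_2)\to\bB^G(\la_1+\la_2)\cup\{0\}$. He deduced this from theorems of Braverman and Gaitsgory, which rest on the geometric Satake equivalence. We prove it directly from an identity between $2\times2$ matrices, without sheaves, zastava spaces or earlier results on Mirkovi\'c--Vilonen cycles. We also give a short proof of the companion theorem on restriction to a Levi subgroup, with a correction to its index set.
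\end{abstract}
\maketitle

\section{Introduction}

We first recall the construction on which the known proof depends.

\subsection{Crystals in the affine Grassmannian}
Let $G$ be a connected reductive group over $\BC$, with Langlands dual $\check G$. The geometric Satake equivalence \cite{BD,MV} provides a basis of the irreducible $\check G$-module $V^\la$ indexed by Mirkovi\'c--Vilonen cycles. These are the components of the intersections of a spherical orbit $\Gr^\la$ with the semi-infinite orbits $T_\mu$. Braverman and Gaitsgory \cite{BG} made this index set into a crystal. They obtained the highest weight property by comparing bases in cohomology. They obtained the tensor product rule by decomposing convolution varieties compatibly with Levi subgroups.

\subsection{Transversal slices}
Krylov \cite{Kr} realized the same crystals in the generalized slices $\oW^\la_\mu$ of \cite{BFN}. His main result is Theorem~\ref{main} below. To prove it he identifies the repellent $\oR^\la_\mu\subset\oW^\la_\mu$ with $T_\mu\cap\oGr^\la$ and transfers the Levi decompositions of \cite{BG} to slices. He then trivializes a convolution variety, in order to compare multiplication with convolution, and applies the two main theorems of \cite{BG}.

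We replace this chain, including the theorems of \cite{BG}, by one formula. On the Borel subgroup $B_-$, Berenstein and Kazhdan \cite{BK1,BK2} defined rational maps
\[
E_i^c(b)=x_i\Bigl(\frac{c-1}{l_i(b)}\Bigr)\;b\;x_i\Bigl(\frac{c^{-1}-1}{r_i(b)}\Bigr),
\]
where $l_i,r_i$ are two coordinates along the $i$-th negative simple root subgroup. We evaluate these maps over $\BC((z))$. The integers $\eps_i,\varphi_i$ are the generic pole orders of $r_i,l_i$, and the operators $e_i,f_i$ are $E_i^z,E_i^{1/z}$. Whenever the operator should be nonzero, both outer factors are regular at $z=0$, so the spherical orbit is preserved. The tensor product rule comes from the fact that the pole order of a generic sum is the larger of the two pole orders. The highest weight property comes from the fact that an irreducible $G$-module is generated by its lowest weight vector. The dimension estimate of \cite{MV} is obtained along the way.

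\subsection{Restriction to Levi}
The second theorem of \cite[\S3]{Kr} computes the hyperbolic restriction of $\IC(\oW^\la_\mu)$ to a slice for a Levi subgroup. We derive it from \cite[Proposition~5.3.29]{BD}, as Krylov does, by a single base change. The proof of Theorem~\ref{main} does not use it.

\subsection{Earlier work}
The identities of Lemma~\ref{BK} belong to Berenstein and Kazhdan. Reading crystal data from valuations of Laurent series goes back to Lusztig \cite{Lu}; see also Kamnitzer \cite{Kam}. Starting from the Braverman--Gaitsgory operators, the papers \cite{BaG} and \cite{BGL} describe them through the action of root subgroups. This is the closest earlier work we know. The fibration in Lemma~\ref{strata}(b) is the rank one parabolic retraction of \cite{BG}, and the induction in Corollary~\ref{dim} is of the kind used for quiver varieties in \cite{KS}.

The simplification lies mainly in Theorem~\ref{main}(2). Section~\ref{S4} is Krylov's matrix argument with the zastava step removed. The cartesian square in Section~\ref{S5} is also his, and the lifting argument in Lemma~\ref{transv} is adapted from Muthiah and Weekes \cite{MW}. No lemma of \cite{Kr} is assumed.

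\subsection{List of notations}\

$\CK=\BC((z))$, $\CO=\BC[[z]]$. For $a\in z^{-p}\CO^\times$ we put $\pol a=p$, and $\pol0=-\infty$.

$B=TU$, $B_-=TU_-$: opposite Borel subgroups of $G$.

$\La\supset\La^+$: coweights and dominant coweights. $\mu^{\rm dom}$: the dominant Weyl conjugate of $\mu$.

$\al_i,\check\al_i$ $(i\in I)$: simple coroots and simple roots. $2\rho,2\check\rho$: the sums of the positive coroots and of the positive roots.

$x_i(a),\,y_i(a),\,\al_i(c)$: the images of
$\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}c&0\\0&c^{-1}\end{smallmatrix}\right)$
under the $i$-th root homomorphism $SL_2\to G$.

$P_-=L\ltimes N\supset B_-$: a parabolic subgroup, with $T\subset L$. Objects attached to $L$ carry a subscript $L$, and $2\rho_{G,L}=2\rho-2\rho_L$.

$H[z^{-1}]_1$, $H[[z^{-1}]]_1$: the kernels of evaluation at $z=\infty$, for an algebraic group $H$.

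\subsection{Organization of the paper}
Section~\ref{S2} contains the definitions and Section~\ref{S3} the statements. Theorem~\ref{main}(1) is proved in Section~\ref{S4} and Theorem~\ref{levi} in Section~\ref{S5}. The crystals are constructed in Section~\ref{S6} and the retractions in Section~\ref{S7}. These last two sections are independent of Section~\ref{S5}.

\section{Definitions}\label{S2}

\subsection{Affine Grassmannian}
Write $[g]$ for the class of $g\in G(\CK)$ in $\Gr_G=G(\CK)/G(\CO)$. The orbits $\Gr^\la=G(\CO)[z^\la]$, $\la\in\La^+$, partition $\Gr_G$, and so do the orbits $T_\mu=U_-(\CK)[z^\mu]$, $\mu\in\La$. The closure $\oGr^\la$ is the union of the $\Gr^{\la'}$ over dominant $\la'\le\la$. Put $T^\la_\mu=T_\mu\cap\Gr^\la$ and $\oT^\la_\mu=T_\mu\cap\oGr^\la$. Every point of $T_\mu$ tends to $[z^\mu]$ under $2\rho(\tau)$ as $\tau\to\infty$. Hence
\begin{equation}\label{nonempty}
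\oT^\la_\mu\ne\varnothing\ \Longrightarrow\ [z^\mu]\in\oGr^\la\ \Longrightarrow\ \mu\le\mu^{\rm dom}\le\la .
\end{equation}
For a unipotent group $H$, multiplication is an isomorphism
\begin{equation}\label{split}
H[z^{-1}]_1\times H(\CO)\iso H(\CK).
\end{equation}
For $H=\mathbb G_a$ this splits a series into its polar and regular parts. The general case follows by induction along a central series.

\subsection{Generalized slices and repellents}
We use the matrix presentation of slices from \cite[2(xi)]{BFN}. For $\la\in\La^+$ and $\mu\in\La$,
\begin{gather*}
\CW_\mu=U[[z^{-1}]]_1\cdot z^\mu T[[z^{-1}]]_1\cdot U_-[[z^{-1}]]_1\subset G((z^{-1})),\\
\oW^\la_\mu=\{g\in\CW_\mu\cap G[z^{\pm1}]:\ [g]\in\oGr^\la\}.
\end{gather*}
The scheme $\CW_\mu$ is the product of its three factors, and $\oW^\la_\mu$ is a closed affine subvariety of it. The map $\bp^\la_\mu:\oW^\la_\mu\to\oGr^\la$ is $g\mapsto[g]$, and $T$ acts by conjugation. The \emph{repellent} $\oR^\la_\mu\subset\oW^\la_\mu$ consists of the points tending to $z^\mu$ under $2\rho(\tau)$ as $\tau\to\infty$. Let $R^\la_\mu$ be its open part lying over $\Gr^\la$. All these are taken with reduced structure.

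\subsection{Multiplication of slices}
The multiplication morphism
\[
\kappa:\oW^{\la_1}_{\mu_1}\times\oW^{\la_2}_{\mu_2}\to\oW^{\la_1+\la_2}_{\mu_1+\mu_2}
\]
sends $(g_1,g_2)$ to the unique point of $\CW_{\mu_1+\mu_2}$ in $U[z]\,g_1g_2\,U_-[z]$; see \cite[2(vi), 2(xi)]{BFN} and \cite[5.9]{FKPRW}.

\subsection{Crystals}\label{crys}
A \emph{normal crystal} is a set $\bB$ with maps $\wt:\bB\to\La$, $\ \eps_i,\varphi_i:\bB\to\mathbb Z_{\ge0}$ and $e_i,f_i:\bB\to\bB\cup\{0\}$, subject to three conditions.

(a) $\varphi_i-\eps_i=\langle\wt,\check\al_i\rangle$.

(b) For $\bb,\bb'\in\bB$, we have $e_i\bb=\bb'$ if and only if $f_i\bb'=\bb$. In that case $\wt\bb'=\wt\bb+\al_i$ and $\eps_i(\bb')=\eps_i(\bb)-1$.

(c) $e_i\bb=0$ if and only if $\eps_i(\bb)=0$, and $f_i\bb=0$ if and only if $\varphi_i(\bb)=0$.

It has \emph{highest weight} $\la$ if it is generated under the $f_i$ by one element of weight $\la$ killed by all $e_i$.

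The tensor product follows the convention of \cite{BG,Kr}. On $\bB_1\otimes\bB_2=\bB_1\times\bB_2$ weights add, and with $m=\max(\eps_i(\bb_1),\varphi_i(\bb_2))$,
\begin{equation}\label{tens}
\eps_i(\bb_1\otimes\bb_2)=m+\eps_i(\bb_2)-\varphi_i(\bb_2),\qquad
\varphi_i(\bb_1\otimes\bb_2)=m+\varphi_i(\bb_1)-\eps_i(\bb_1).
\end{equation}
The operator $e_i$ acts on the first factor if $\eps_i(\bb_1)>\varphi_i(\bb_2)$, and $f_i$ does so if $\eps_i(\bb_1)\ge\varphi_i(\bb_2)$. Otherwise they act on the second factor. The result is a normal crystal.

A \emph{retraction} is a map $\bp:\bB\to\bB'\cup\{0\}$ such that the $e_i,f_i$ send $\bp^{-1}(\bB')$ into $\bp^{-1}(\bB')\cup\{0\}$, and $\bp^{-1}(\bB')\to\bB'$ is an isomorphism of crystals. It yields an embedding $\bB'\hookrightarrow\bB$. Normal crystals $\bB(\la)$ of highest weights $\la\in\La^+$ form a \emph{closed family} if each $\bB(\la_1+\la_2)$ embeds in $\bB(\la_1)\otimes\bB(\la_2)$.

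\section{Main theorems}\label{S3}

Let $\bB^G(\la)_\mu$ be the set of irreducible components of $\oR^\la_\mu$ of maximal dimension, and put $\bB^G(\la)=\coprod_\mu\bB^G(\la)_\mu$.

\begin{Thm}[{\cite[Theorem 3.1]{Kr}}]\label{main}\

{\rm(1)} The morphism $\bp^\la_\mu$ restricts to an isomorphism $\oR^\la_\mu\iso\oT^\la_\mu$.

{\rm(2)} Each $\bB^G(\la)$ is a normal crystal of highest weight $\la$, and these crystals form a closed family. Multiplication maps $\oR^{\la_1}_{\mu_1}\times\oR^{\la_2}_{\mu_2}$ to $\oR^{\la_1+\la_2}_{\mu_1+\mu_2}$ and induces a retraction
\[
\bp_{\la_1,\la_2}:\bB^G(\la_1)\otimes\bB^G(\la_2)\to\bB^G(\la_1+\la_2)\cup\{0\}.
\]
It sends $\bb_1\otimes\bb_2$ to $\ol{\kappa(\bb_1\times\bb_2)}$ if this is a component of maximal dimension, and to $0$ otherwise.
\end{Thm}

For example, take $G=GL_2$, $\la=(p+q,0)$ and $\mu=(q,p)$, with $p,q\ge0$. The repellent consists of the matrices
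$\left(\begin{smallmatrix}z^q&0\\C&z^p\end{smallmatrix}\right)$
with $C$ a polynomial of degree less than $p$. Here $r=C/z^p$ and $l=C/z^q$. The operator $E^z$ keeps $C$ and moves one factor $z$ from the lower diagonal entry to the upper one.

Now let $\mu\le\la$. Write $\la-\mu=\sum_{i\in I}a_i\al_i$ and put $\tilde\la=\mu+\sum_{i\in I_L}a_i\al_i\in\La^+_L$. Let $\oR^\la_{\mu,G,L}$ be the locus of points of $\oW^\la_\mu$ having a limit under $2\rho_{G,L}(\tau)$ as $\tau\to\infty$. There are maps
\[
\oW^\la_\mu\xleftarrow{\ \iota\ }\oR^\la_{\mu,G,L}\xrightarrow{\ \pi\ }(\oW^\la_\mu)^{2\rho_{G,L}}\xrightarrow{\ \varkappa\ }\oW^{\tilde\la}_{\mu,L}.
\]
Here $\pi$ takes the limit, and $\iota,\varkappa$ are closed inclusions (for $\varkappa$, see \S\ref{pflevi}). Let $n_\nu$ be the multiplicity in $V^\la$ of the irreducible $\check L$-module $V^\nu_L$.

\begin{Thm}[{\cite[\S3]{Kr}}]\label{levi}
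With each summand extended by zero to $\oW^{\tilde\la}_{\mu,L}$,
\[
(\varkappa\pi)_*\,\iota^!\,\IC(\oW^\la_\mu)\simeq\bigoplus_{\nu\in\La_L^+,\ \mu\le_L\nu}\IC(\oW^\nu_{\mu,L})^{\oplus n_\nu}.
\]
In particular the left side is perverse.
\end{Thm}

\begin{Rem}
In the arXiv version of \cite{Kr}, the sum is indexed by those $\nu$ for which $\mu$ is a weight of $V^\nu_L$. This agrees with our condition when $\mu$ is $L$-dominant. In general the larger index set is needed, and it is the one that the argument of \cite{Kr} produces. An example from \cite[\S5]{Kr} shows the difference. Take $G=GL_3$, $L=GL_2\times GL_1$, $\la=(2,1,0)$, $\mu=(0,2,1)$ and $\nu=(1,1,1)$. Then $n_\nu=1$ and $\oW^\nu_{\mu,L}$ is a surface, but $\mu$ is not a weight of $V^\nu_L$.
\end{Rem}

\section{Proof of Theorem \ref{main}(1)}\label{S4}

\begin{Lem}\label{rep}
The variety $\oR^\la_{\mu,G,L}$ consists of the products $hn$ with
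\[
h\in\CW_{\mu,L}\cap L[z^{\pm1}],\qquad n\in N[z^{-1}]_1,\qquad[hn]\in\oGr^\la .
\]
Moreover $\pi(hn)=h$.
\end{Lem}

\begin{proof}
Let $N^+\subset U$ be opposite to $N$. Multiplication identifies $\CW_\mu$ with $N^+[[z^{-1}]]_1\times\CW_{\mu,L}\times N[[z^{-1}]]_1$. The cocharacter $2\rho_{G,L}$ acts on the three factors with positive, zero and negative weights respectively. So $n^+hn$ has a limit as $\tau\to\infty$ exactly when $n^+=1$, and the limit is $h$. Since $L\ltimes N$ is closed in $G$, the product $hn$ is defined over $\BC[z^{\pm1}]$ exactly when $h$ and $n$ are.
\end{proof}

Take $L=T$. The units of $\BC[z^{\pm1}]$ are monomials, so $h=z^\mu$. Therefore
\begin{equation}\label{R}
\oR^\la_\mu=\{g\in z^\mu U_-[z^{-1}]_1:\ [g]\in\oGr^\la\}.
\end{equation}
By \eqref{split}, the map $g\mapsto[g]$ is an isomorphism from $z^\mu U_-[z^{-1}]_1$ onto $z^\mu U_-(\CK)/U_-(\CO)=T_\mu$. This proves Theorem~\ref{main}(1). \qed

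\section{Proof of Theorem \ref{levi}}\label{S5}

In this section only, we quote two further results. First, $\oW^\la_\mu$ is empty unless $\mu\le\la$, and then it has pure dimension $2\check\rho(\la-\mu)$ \cite[\S2]{BFN}. Second, let
$\Gr_G\xleftarrow{\iota_\theta}\Gr_{P_-,\theta}\xrightarrow{\pi_\theta}\Gr_{L,\theta}$
be the natural maps, where $\theta$ labels the connected components containing $[z^\mu]$. By \cite[Proposition~5.3.29]{BD},
\begin{equation}\label{BD}
\pi_{\theta*}\iota_\theta^!\,\IC(\oGr^\la)[2\check\rho(\mu)-2\check\rho_L(\mu)]\simeq\bigoplus_\nu\IC(\oGr^\nu_L)^{\oplus n_\nu},
\end{equation}
where $\nu\in\La_L^+$ is congruent to $\mu$ modulo the coroot lattice of $L$.

The next lemma is the transversality property of slices. It is quoted from the literature in \cite{Kr}, and we include a proof.

\begin{Lem}\label{transv}
$\IC(\oW^\la_\mu)\simeq(\bp^\la_\mu)^!\,\IC(\oGr^\la)[2\check\rho(\mu)]$.
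\end{Lem}

\begin{proof}
The group $G(\CO)$ acts on $\oGr^\la$ through a quotient $J=G(\CO/z^m\CO)$. We show that $a:J\times\oW^\la_\mu\to\oGr^\la$, $(j,g)\mapsto j[g]$, is smooth. For this we read the definition of $\oW^\la_\mu$ scheme-theoretically. That scheme is of finite type \cite[\S2]{MW}, and smoothness of $a$ will show that it is reduced.

Let $A'\to A$ be a square-zero extension of local Artin $\BC$-algebras. Let $(j,g)$ be an $A$-point, and let $\xi\in\oGr^\la(A')$ lift $j[g]$. As $J$ is smooth, we may assume $j=1$. Lift $g$ to $g'\in G(A'[z^{\pm1}])$. Since $G[z^{-1}]_1$ is an open neighbourhood of $[1]$ in $\Gr_G$, we can correct $g'$ on the right so that $[g']=\xi$.

The big cell of $G$ is open, so $g'=uz^\mu tu_-$ over $A'((z^{-1}))$. The factors $u,t,u_-$ reduce to $A$-points of $H[[z^{-1}]]_1$, for $H=U,T,U_-$ respectively. For $\mathfrak h=\operatorname{Lie}H$ we have $\mathfrak h((z^{-1}))=\mathfrak h[z]\oplus z^{-1}\mathfrak h[[z^{-1}]]$. Hence each factor can be moved into $H[[z^{-1}]]_1$ by multiplying it, on either side, by an element of $H(A'[z])$ that reduces to $1$. Correct first $t$ and then $u_-$ by multiplying $g'$ on the right, and correct $u$ on the left. We get $h_1g'h_2\in\CW_\mu(A')$, with $h_1,h_2\in G(A'[z])$ reducing to $1$. Then $(h_1^{-1},h_1g'h_2)$ lifts $(1,g)$ and maps to $\xi$.

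So $a$ is smooth, of relative dimension $\dim J-2\check\rho(\mu)$. It follows that $\IC(J\times\oW^\la_\mu)=a^!\IC(\oGr^\la)[2\check\rho(\mu)-\dim J]$. Take the $!$-restriction to $\{1\}\times\oW^\la_\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{levi}}\label{pflevi}
Suppose that $\nu\le\la$ and that $\nu-\mu$ lies in the rational span of the coroots of $L$. Then $\la-\nu$ and $\la-\mu$ have the same coefficients at $\al_i$ for $i\notin I_L$, so $\nu\le_L\tilde\la$. This applies to each $\nu$ occurring in \eqref{BD}.

It also applies when $h$ is a fixed point in $\oW^\la_\mu$ and $[h]\in\Gr^\nu_L$. Indeed $\nu\le\la$ by \eqref{nonempty}. For a character $\chi$ of $L$, the Laurent polynomial $\chi(h)$ is invertible, hence a monomial. Its degree is $\langle\mu,\chi\rangle$ when computed at $\infty$, and $\langle\nu,\chi\rangle$ when computed at $0$. Thus $h\in\oW^{\tilde\la}_{\mu,L}$, which gives the inclusion $\varkappa$.

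Put $\bp_L=\bp^{\tilde\la}_{\mu,L}$ and consider the square of varieties
\[
\begin{CD}
\oR^\la_{\mu,G,L}@>{\mathbf q:\ g\mapsto[g]}>>\Gr_{P_-,\theta}\cap\oGr^\la\\
@V{\varkappa\pi}VV @VV{\pi_\theta}V\\
\oW^{\tilde\la}_{\mu,L}@>{\bp_L}>>\Gr_{L,\theta}.
\end{CD}
\]
For a point $(h,\xi)$ of the fibre product, $h^{-1}\xi$ lies in $\Gr_N$, which is $N[z^{-1}]_1$ by \eqref{split}. So Lemma~\ref{rep} says that the square is cartesian. Lemma~\ref{transv}, base change and \eqref{BD} now give, in turn,
\begin{align*}
(\varkappa\pi)_*\iota^!\IC(\oW^\la_\mu)
&\simeq(\varkappa\pi)_*\mathbf q^!\iota_\theta^!\IC(\oGr^\la)[2\check\rho(\mu)]\\
&\simeq\bp_L^!\pi_{\theta*}\iota_\theta^!\IC(\oGr^\la)[2\check\rho(\mu)]
\simeq\bigoplus_\nu\bp_L^!\IC(\oGr^\nu_L)[2\check\rho_L(\mu)]^{\oplus n_\nu}.
\end{align*}
The preimage of $\oGr^\nu_L$ under $\bp_L$ is $\oW^\nu_{\mu,L}$, which is empty unless $\mu\le_L\nu$. Lemma~\ref{transv} for $L$ finishes the proof. \qed

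\section{Proof of the first part of Theorem \ref{main}(2)}\label{S6}

\subsection{The operators $E_i^c$}
Fix $i\in I$. Let $N_i\subset U_-$ be the product of the negative root subgroups other than $y_i$. It is normalized by $T$, $x_i$ and $y_i$. Each $b\in B_-(\CK)$ can be written uniquely as
\[
b=n\,t\,y_i(r)=n\,y_i(l)\,t,\qquad n\in N_i(\CK),\quad t\in T(\CK),\quad r=\check\al_i(t)\,l .
\]
This defines $r=r(b)$ and $l=l(b)$. We omit the index $i$ from $r$, $l$ and $E$. For $r\ne0$ and $c\in\CK^\times$, put
\begin{equation}\label{E}
E^c(b)=x_i\Bigl(\frac{c-1}{l}\Bigr)\;b\;x_i\Bigl(\frac{c^{-1}-1}{r}\Bigr).
\end{equation}

\begin{Lem}[Berenstein--Kazhdan]\label{BK}\

{\rm(a)} $E^c$ maps $N_i(\CK)\,t\,y_i(r)$ bijectively onto $N_i(\CK)\,t\al_i(c)\,y_i(cr)$, with inverse $E^{1/c}$.

{\rm(b)} Let $r_j=r(b_j)$ and $l_j=l(b_j)$ be nonzero for $j=1,2$, and put $s=r_1+l_2$. Then
\[
r(b_1b_2)=s\,r_2/l_2,\qquad l(b_1b_2)=s\,l_1/r_1 .
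\]
If $s$ and $cr_1+l_2$ are nonzero, then
\[
E^c(b_1b_2)=E^{c_1}(b_1)\,E^{c_2}(b_2),\qquad\text{where }\ c_1=\frac{cr_1+l_2}{s},\quad c_2=\frac c{c_1}.
\]
\end{Lem}

\begin{proof}
(a) Move the left factor of \eqref{E} past $nt$. This conjugates $n$ and turns the factor into $x_i((c-1)/r)$. Then use
\[
\begin{pmatrix}1&\frac{c-1}r\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\r&1\end{pmatrix}
\begin{pmatrix}1&\frac{c^{-1}-1}r\\0&1\end{pmatrix}
=\begin{pmatrix}c&0\\r&c^{-1}\end{pmatrix}
=\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix}\begin{pmatrix}1&0\\cr&1\end{pmatrix}.
\]
So $E^c$ replaces $(r,l)$ by $(cr,l/c)$. The outer factors of $E^{1/c}$ therefore cancel those of $E^c$.

(b) We have $b_1b_2\in N_i(\CK)\,t_1y_i(s)t_2$, which gives the first two formulas. The outer factors on the two sides of the last formula agree, because
\[
\frac{c_1-1}{l_1}=\frac{(c-1)r_1}{s\,l_1},\qquad\frac{c_2^{-1}-1}{r_2}=\frac{(c^{-1}-1)\,l_2}{s\,r_2}.
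\]
The two inner factors cancel, because
\[
\frac{c_1^{-1}-1}{r_1}=\frac{1-c}{cr_1+l_2}=-\frac{c_2-1}{l_2}.\qedhere
\]
\end{proof}

\subsection{Lifting the repellents to $B_-(\CK)$}
Put
\[
X^\la_\mu=z^\mu U_-(\CK)T(\CO)\ \cap\ G(\CO)z^\la G(\CO).
\]
This set is stable under left and right multiplication by $B_-(\CO)$. We embed $G$ in a special linear group and use the Zariski topology defined by polynomials in the Laurent coefficients of the matrix entries. The groups $\CO^\times$, $T(\CO)$ and $B_-(\CO)$ are irreducible. As usual, a product of irreducible sets is irreducible, so an irreducible group acting algebraically preserves each irreducible component.

By \eqref{split} and \eqref{R}, multiplication is an isomorphism $R^\la_\mu\times B_-(\CO)\iso X^\la_\mu$. Thus the closed irreducible subsets of $X^\la_\mu$ that are stable under $B_-(\CO)$ on the right correspond to the closed irreducible subvarieties of $R^\la_\mu\simeq T^\la_\mu$. Components correspond to components. For $S\subset X^\la_\mu$, let $d(S)$ be the dimension of the closure of $[S]$ in $T^\la_\mu$.

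On $X^\la_\mu$ the function $\pol r$ is bounded above, and $\pol l=\pol r+\langle\mu,\check\al_i\rangle$. Let $X^\la_\mu(p)$ be the locus where $\pol r=p$.

\begin{Lem}\label{strata}
Suppose that $p\ge0$, that $q:=p+\langle\mu,\check\al_i\rangle\ge0$, and that $-q\le k\le p$. Let $c\in z^k\CO^\times$, and let $S$ be an irreducible component of $X^\la_\mu(p)$.

{\rm(a)} On $X^\la_\mu(p)$, both outer factors in \eqref{E} lie in $G(\CO)$. The map $E^c$ is an isomorphism $X^\la_\mu(p)\iso X^\la_{\mu+k\al_i}(p-k)$. The component $S'=E^c(S)$ depends on $c$ only through $k$.

{\rm(b)} The closure $\ol S\subset X^\la_\mu$ is stable under $B_-(\CO)$ on the right, and $d(S')=d(S)-k$.
\end{Lem}

\begin{proof}
(a) The series $(c-1)/l$ has valuation at least $\min(k,0)+q\ge0$, and $(c^{-1}-1)/r$ has valuation at least $\min(-k,0)+p\ge0$. So $E^c(b)$ stays in $G(\CO)z^\la G(\CO)$. By Lemma~\ref{BK}(a) it lies in the stated locus, and the same argument applies to the inverse $E^{1/c}$.

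Inversion is algebraic on series of fixed valuation, so $E^c(b)$ is algebraic in $(c,b)$. The image of $z^k\CO^\times\times S$ is therefore irreducible. It contains every component $E^c(S)$, so these all coincide.

(b) The closed locus $\{\pol r\le p\}\subset X^\la_\mu$ contains $X^\la_\mu(p)$ as an open subset, so $\ol S$ is one of its components. This locus is stable under $T(\CO)$ on the left and, since $p\ge0$, under $B_-(\CO)$ on the right. Hence so is $\ol S$. Consider the morphism of irreducible varieties
\[
[\ol S]\to z^{-p}\CO/\CO\simeq\mathbb A^p,\qquad[n\,z^\mu y_i(r)]\mapsto r\bmod\CO .
\]
It is $T(\CO)$-equivariant, where $t$ acts on the target by $\check\al_i(t)^{-1}$. Every unit of $\CO$ is a square, so the orbit of $z^{-p}$ is open. Hence $d(S)=p+\dim F$, where
\[
F=\bigl[\,S\cap N_i(\CK)\,z^\mu y_i(z^{-p})\,\bigr]
\]
is the fibre over $z^{-p}$. In the same way $d(S')=p-k+\dim F'$, where $F'$ is the corresponding fibre for $S'$.

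By Lemma~\ref{BK}(a), $E^{z^k}$ carries the coset defining $F$ onto the coset defining $F'$. On the first coset $l=z^{-q}$ is constant. So $F'=x_i(z^{q+k}-z^q)F$, and $\dim F'=\dim F$.
\end{proof}

For an irreducible component $Z$ of $X^\la_\mu$, of any dimension, put
\[
\eps_i(Z)=\max_{b\in Z}\pol r(b),\qquad\varphi_i(Z)=\max_{b\in Z}\pol l(b)=\eps_i(Z)+\langle\mu,\check\al_i\rangle .
\]
Right and left multiplication by $y_i(1)$ preserve $Z$, and add $1$ to $r$ and to $l$ respectively. Hence $\eps_i(Z),\varphi_i(Z)\ge0$. The maxima are attained on a dense open subset $Z^\circ\subset Z$, depending on $i$. It is a component of $X^\la_\mu(\eps_i(Z))$, so Lemma~\ref{strata} applies to it.

\begin{Lem}\label{top}
If $\eps_i(Z)=0$ for all $i\in I$, then $\mu=\la$ and $Z=z^\la B_-(\CO)$.
\end{Lem}

\begin{proof}
Let $\check\eta$ be a dominant weight of $G$. Let $V$ be the irreducible $G$-module with lowest weight $-\check\eta$, and let $v_0$ be a lowest weight vector. The subspace
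\[
M=\{v\in V:\ z^{\langle\mu,\check\eta\rangle}\,b\,v\in V\otimes\CO\ \text{ for all }b\in Z\}
\]
contains $v_0$, because $z^{\langle\mu,\check\eta\rangle}bv_0\in\CO^\times v_0$.

Fix $i$ and $b\in Z^\circ$, so that $r(b)\in\CO^\times$. For all but one $a\in\BC$, the series $1+ar(b)$ is a unit. Let $c$ be its inverse. Then the right factor in \eqref{E} is $x_i(a)$, and Lemma~\ref{strata}(a) with $k=0$ gives $b\,x_i(a)\in G(\CO)Z$. Therefore $z^{\langle\mu,\check\eta\rangle}b\,x_i(a)v\in V\otimes\CO$ for $v\in M$. This condition is closed in $a$ and in $b$, so it holds for all $a\in\BC$ and $b\in Z$. Thus $M$ is stable under every $x_i(a)$, and $M=V$.

It follows that the largest pole order among the entries of $b\in Z$ acting on $V$ is $\langle\mu,\check\eta\rangle$. Since $b\in G(\CO)z^\la G(\CO)$, it is also $\langle\la,\check\eta\rangle$. As $\check\eta$ was arbitrary, $\mu=\la$.

Now take $\check\eta$ regular, and let $v_0^*\in V^*$ be a highest weight vector. The orbit map $U_-\to V^*$, $u\mapsto v_0^*\circ u$, is a closed embedding, because the stabilizer is trivial and orbits of unipotent groups are closed. If $z^\mu u\in Z$ with $u\in U_-(\CK)$, then $v_0^*\circ u=z^{\langle\mu,\check\eta\rangle}v_0^*\circ z^\mu u$ has no pole. So $u\in U_-(\CO)$.
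\end{proof}

\begin{Cor}\label{dim}
We have $R^\la_\la=\{z^\la\}$, and $\dim R^\la_\mu\le\check\rho(\la-\mu)$ whenever $R^\la_\mu$ is nonempty.
\end{Cor}

\begin{proof}
By \eqref{nonempty} we may use induction on $\check\rho(\la-\mu)\ge0$. Let $Z\ne z^\la B_-(\CO)$ be a component of $X^\la_\mu$. By Lemma~\ref{top}, $\eps_i(Z)>0$ for some $i$. Then $E^z(Z^\circ)\subset X^\la_{\mu+\al_i}$, so $\mu\ne\la$. Moreover $d(Z)=d(E^z(Z^\circ))+1\le\check\rho(\la-\mu)$, by Lemma~\ref{strata}(b) and induction.
\end{proof}

\subsection{Operators $e_i$ and $f_i$}\label{ops}
Let $\bB_\mu$ be the set of components $Z$ of $X^\la_\mu$ with $d(Z)=\check\rho(\la-\mu)$. Put $\wt Z=\mu$ and $\bB=\coprod_\mu\bB_\mu$. For $Z\in\bB_\mu$ and $-\varphi_i(Z)\le k\le\eps_i(Z)$, define
\[
Z^{(k)}=\ol{E^{z^k}(Z^\circ)}\subset X^\la_{\mu+k\al_i}.
\]
By Lemma~\ref{strata}, this set is irreducible and stable under $B_-(\CO)$ on the right, and $d(Z^{(k)})=\check\rho(\la-\mu-k\al_i)$. By Corollary~\ref{dim} it is a component, so $Z^{(k)}\in\bB_{\mu+k\al_i}$. Also $\eps_i(Z^{(k)})=\eps_i(Z)-k$, and
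\begin{equation}\label{act}
E^c(Z^\circ)=(Z^{(k)})^\circ\qquad\text{for all }c\in z^k\CO^\times .
\end{equation}
Set $e_iZ=Z^{(1)}$ if $\eps_i(Z)>0$, and $f_iZ=Z^{(-1)}$ if $\varphi_i(Z)>0$. Set them to $0$ otherwise. Since $E^z$ and $E^{1/z}$ are mutually inverse, $\bB$ is a normal crystal. By \eqref{nonempty} and Lemma~\ref{top}, the $e_i$ raise every element to $z^\la B_-(\CO)$ in finitely many steps. So $\bB$ has highest weight $\la$.

It remains to identify $\bB_\mu$ with $\bB^G(\la)_\mu$. Suppose that $\oR^\la_\mu\ne\varnothing$. Its boundary $\oR^\la_\mu\setminus R^\la_\mu$ is the union of the $R^{\la'}_\mu$ with $\la'<\la$. By Corollary~\ref{dim},
\begin{equation}\label{bdry}
\dim(\oR^\la_\mu\setminus R^\la_\mu)<\check\rho(\la-\mu).
\end{equation}
So it suffices to show that $\bB_\mu\neq\varnothing$. By normality, the set of weights of $\bB$ contains, with each $\nu$, the whole $\al_i$-string from $\nu$ to its reflection $s_i\nu$. It is therefore Weyl invariant, and has the same property for every coroot. Such a saturated set with highest weight $\la$ contains all dominant coweights below $\la$ \cite[13.4, Lemma~B]{Hu}. By \eqref{nonempty} it contains $\mu$. Hence $\dim\oR^\la_\mu=\check\rho(\la-\mu)$ and $\bB=\bB^G(\la)$. \qed

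\begin{Rem}
These are the operators of \cite[\S6]{Kr}. Let $L_i$ be the Levi subgroup of semisimple rank one attached to $i$. There, an $i$-string consists of the cycles whose generic points lie in one top-dimensional component of $N_i(\CK)L_i(\CO)[z^\nu]\cap\Gr^\la$, and it has highest weight $\nu$. Such a component is $L_i(\CO)$-stable. By Lemma~\ref{strata}(a), $[E^{z^k}(b)]\in L_i(\CO)[b]$ for $b\in Z^\circ$, so all $Z^{(k)}$ lie in one such string. Taking $k=\eps_i(Z)$ shows that $\nu=\mu+\eps_i(Z)\al_i$, so they exhaust it.
\end{Rem}

\section{Proof of the second part of Theorem \ref{main}(2)}\label{S7}

Put $\la=\la_1+\la_2$, $\mu=\mu_1+\mu_2$ and $\bp=\bp_{\la_1,\la_2}$. Let $g_j\in\oR^{\la_j}_{\mu_j}$. By \eqref{R} and \eqref{split}, $g_1g_2$ lies in $z^\mu U_-[z^{\pm1}]=z^\mu U_-[z^{-1}]_1\,U_-[z]$. Hence
\begin{equation}\label{kappa}
\kappa(g_1,g_2)\in\oR^\la_\mu\cap g_1g_2\,U_-[z].
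\end{equation}
We view elements of $\bB^G(\la_j)_{\mu_j}$ as components $Z_j$ of $X^{\la_j}_{\mu_j}$.

\begin{Lem}\label{bij}
We have $\bp(Z_1\otimes Z_2)\ne0$ exactly when $Z_1Z_2$ meets $X^\la_\mu$, and then $\bp(Z_1\otimes Z_2)$ is the closure of $Z_1Z_2\cap X^\la_\mu$. Each element of $\bB^G(\la)$ has exactly one preimage under $\bp$.
\end{Lem}

\begin{proof}
We claim that for $\xi\in\Gr^\la$ there is exactly one $[g_1]\in\Gr^{\la_1}$ with $g_1^{-1}\xi\in\Gr^{\la_2}$. By $G(\CO)$-equivariance we may take $\xi=[z^\la]$, and then $g_1=z^{\la_1}$ is a solution. Any solution has a representative $g_1$ in some $R^{\la_1}_\nu$, and then $g_1^{-1}\xi\in T^{\la_2}_{\la-\nu}$. By \eqref{nonempty}, $\nu\le\la_1$ and $\la-\nu\le\la_2$. So $\nu=\la_1$, and $g_1=z^{\la_1}$ by Corollary~\ref{dim}. This proves the claim.

Each point of $\Gr^{\la_j}$ has a unique representative in $\coprod_\nu R^{\la_j}_\nu$. So each $\xi\in\Gr^\la$ equals $[g_1g_2]$ for a unique pair of such representatives. Thus $\kappa$ maps the open subset
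\[
Y=\kappa^{-1}(R^\la_\mu)\ \subset\coprod_{\mu_1+\mu_2=\mu}R^{\la_1}_{\mu_1}\times R^{\la_2}_{\mu_2}
\]
bijectively onto $R^\la_\mu$. Both varieties have dimension at most $\check\rho(\la-\mu)$, so this bijective morphism matches their components of that dimension.

Let $C_j\subset R^{\la_j}_{\mu_j}$ correspond to $Z_j$. The components of $Y$ of dimension $\check\rho(\la-\mu)$ are the nonempty sets $(C_1\times C_2)\cap Y$. If $C_1\times C_2$ misses $Y$, then $\bp(Z_1\otimes Z_2)=0$ by \eqref{bdry}. Finally, $B_-(\CO)Z_2=Z_2$ and \eqref{kappa} give $Z_1Z_2=C_1C_2B_-(\CO)=\kappa(C_1\times C_2)B_-(\CO)$. The lemma follows.
\end{proof}

\subsection{The tensor product rule}
Suppose that $\bp(Z_1\otimes Z_2)=Z\ne0$, and fix $i$. For $k\in\{0,\pm1\}$ put
\[
m_k=\max\bigl(\eps_i(Z_1)-k,\ \varphi_i(Z_2)\bigr).
\]
In the notation of Lemma~\ref{BK}(b), let $\Omega\subset Z_1^\circ\times Z_2^\circ$ be the set of pairs $(b_1,b_2)$ such that
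\[
b_1b_2\in Z^\circ,\qquad\pol(z^kr_1+l_2)=m_k\quad\text{for }k=0,\pm1 .
\]
Each of these conditions is open. The first can be satisfied, by Lemma~\ref{bij}. So can the others: replacing $b_1$ by $b_1\al_i(\zeta)$, with $\zeta\in\BC^\times$, multiplies $r_1$ by $\zeta^2$, and this lets us avoid a cancellation of leading terms. Hence $\Omega$ is dense in $Z_1\times Z_2$, and the products $b_1b_2$ with $(b_1,b_2)\in\Omega$ are dense in $Z$.

Taking pole orders in Lemma~\ref{BK}(b) at a point of $\Omega$ gives
\[
\eps_i(Z)=m_0+\eps_i(Z_2)-\varphi_i(Z_2),\qquad\varphi_i(Z)=m_0+\varphi_i(Z_1)-\eps_i(Z_1).
\]
These are the values \eqref{tens} for $Z_1\otimes Z_2$. By normality, $e_i$ kills $Z$ exactly when it kills $Z_1\otimes Z_2$, and likewise for $f_i$.

Now let $k=\pm1$ be such that $Z^{(k)}$ is defined, and take $c=z^k$. On $\Omega$, the series $c_1$ and $c_2$ of Lemma~\ref{BK}(b) have valuations $k_1=m_0-m_k$ and $k_2=k-k_1$. Explicitly,
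\[
(k_1,k_2)=
\begin{cases}
(k,0)&\text{if }k=1\text{ and }\eps_i(Z_1)>\varphi_i(Z_2),\\
(k,0)&\text{if }k=-1\text{ and }\eps_i(Z_1)\ge\varphi_i(Z_2),\\
(0,k)&\text{otherwise.}
\end{cases}
\]
This is the rule of \S\ref{crys}. So the image of $Z_1\otimes Z_2$ under $e_i$ (for $k=1$) or $f_i$ (for $k=-1$), which we know to be nonzero, is $Z_1^{(k_1)}\otimes Z_2^{(k_2)}$. By Lemma~\ref{BK}(b) and \eqref{act},
\[
E^c(b_1b_2)=E^{c_1}(b_1)\,E^{c_2}(b_2)\in Z_1^{(k_1)}Z_2^{(k_2)}\qquad\text{for }(b_1,b_2)\in\Omega .
\]
The left side runs over a dense subset of the component $Z^{(k)}$. Lemma~\ref{bij} then gives $\bp(Z_1^{(k_1)}\otimes Z_2^{(k_2)})=Z^{(k)}$.

Thus, on $\bp^{-1}(\bB^G(\la))$, the map $\bp$ preserves $\wt,\eps_i,\varphi_i$ and commutes with $e_i,f_i$. It is bijective there by Lemma~\ref{bij}. So $\bp$ is a retraction, and the family $\{\bB^G(\la)\}$ is closed. Theorem~\ref{main} is proved. \qed

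\end{document}
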